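\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\HH{\mathbf H}
\def\Fl{{\mathcal F}_\lambda}
\def\Il{{\mathcal I}_\lambda}
\def\cc{\mathfrak c}
\def\mm{\mathfrak m}
\def\pt{\mathrm{pt}}
\def\tb{{\boldsymbol t}}
\def\zb{{\boldsymbol z}}
\def\ub{{\boldsymbol u}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\coker{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Stable envelopes in complex cobordism]{Stable envelopes in complex cobordism: bounded denominators and formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

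\begin{document}

\begin{abstract}
Let a torus act on a symplectic variety $X$ as in the theory of Maulik and Okounkov. We prove that there is an integer $D$ such that stable envelopes of $X$, satisfying the triangle lemma, exist in every complex oriented cohomology theory in which $D$ is invertible. This includes $MU[1/D]$ and, at almost all primes, the Morava theories of all heights. For flags in $\C^n$ it is enough to invert $n!$, and the classes have an interpolation characterization and a weight function formula. The general case rests on a multiplicative Chern character, and a Riemann-Roch theorem, for Borel equivariant theories in which only finitely many primes are inverted.
\end{abstract}

\maketitle

\section{Introduction}

Rim\'anyi and Varchenko \cite{RV} characterized the equivariant Chern-Schwartz-MacPherson (CSM) classes of Schubert cells by interpolation, expressed them by weight functions, and identified them with the stable envelopes of Maulik and Okounkov \cite{MO}. Stable envelopes also exist in K-theory \cite{RTV2,Ok} and in elliptic cohomology \cite{AO}. In all three cases the formal group of the theory comes from an algebraic group, and the defining axioms use this: they speak of degrees, Newton polytopes, or line bundles on abelian varieties. It is natural to ask what remains in an arbitrary complex oriented theory $E$, such as complex cobordism. There the usual Demazure operators fail to satisfy the braid relations \cite{BE}.

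If $E$ is rational, one can transport everything from cohomology by the Chern-Dold character. On a finite complex this character involves only finitely many primes \cite{Ad1}. A Borel construction is infinite dimensional, however, and already for a circle acting on a point every prime occurs in a denominator. So this argument says nothing about theories with $p$-local or mod $p$ coefficients.

In this paper we show that finitely many primes are enough. In Theorem \ref{thm:stab} we construct stable envelopes, for every variety covered by \cite{MO}, in every complex oriented theory in which an integer $D$ is invertible. The integer depends on the variety and the torus action, but not on the theory. We begin with partial flag varieties, where everything is explicit. There the logarithm of the formal group is replaced by a polynomial of degree $n$ whose coefficients depend on the equivariant parameters (Theorem \ref{thm:flag}).

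The general case follows from a statement in equivariant topology, Theorem \ref{thm:main}: on any finite diagram of spaces with an action of a compact connected group, equivariant $E$-theory and equivariant cohomology become multiplicatively isomorphic after finitely many primes are inverted. The isomorphism acts on the equivariant parameters by a nonlinear change of coordinates adapted to the diagram. In Section \ref{sec:RR} we deduce a Riemann-Roch formula, and an isomorphism of convolution algebras for every Steinberg type variety.

With rational coefficients such comparisons are well known. See \cite{EG} for equivariant Riemann-Roch, \cite{L2,HMSZ} for Hecke algebras, and \cite{GTL} for Yangians. For Riemann-Roch with bounded denominators in the non-equivariant setting see \cite{Pa}. Convolution algebras in oriented theories are studied in \cite{ZZ,YZ}, and deformed Schubert classes for the connective formal group law in \cite{Ga}. Our order by order argument is modeled on finite determinacy in singularity theory \cite{Ma}.

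Two limitations should be stated. Outside the flag case our stable envelopes depend on a choice of the isomorphism, and we give no explicit bound for $D$. Also, we construct nothing at the primes dividing $D$. Proposition \ref{prop:sharp} shows that our method cannot reach all primes.

\section{Weight functions and the interpolated logarithm}\label{sec:weight}

\subsection{Weight functions}
We use the notation of \cite{RV}. Let $\lambda=(\lambda_1,\ldots,\lambda_N)$ be a composition of $n$. Let $\Il$ be the set of decompositions $I=(I_1,\ldots,I_N)$ of $\{1,\ldots,n\}$ into disjoint subsets with $|I_k|=\lambda_k$. Write $\lambda^{(k)}=\lambda_1+\cdots+\lambda_k$, and let $i^{(k)}_1<i^{(k)}_2<\cdots$ be the elements of $I^{(k)}=I_1\cup\cdots\cup I_k$. Take variables $t^{(k)}_a$ for $k<N$ and $a\le\lambda^{(k)}$, and put $t^{(N)}_a=z_a$.

\begin{definition}
Set
\[
W_I(\tb,\zb,\hbar)=\Sym\prod_{k=1}^{N-1}
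\frac{\displaystyle\prod_{i^{(k+1)}_b<i^{(k)}_a}\big(\hbar+t^{(k+1)}_b-t^{(k)}_a\big)\prod_{i^{(k+1)}_b>i^{(k)}_a}\big(t^{(k+1)}_b-t^{(k)}_a\big)}
{\displaystyle\prod_{a<b\le\lambda^{(k)}}\big(t^{(k)}_b-t^{(k)}_a\big)\big(\hbar+t^{(k)}_a-t^{(k)}_b\big)},
\]
where $\Sym$ is the sum over all permutations of the variables within each group $t^{(k)}$, $k<N$. For $J\in\Il$ let $W_{I,J}(\zb,\hbar)$ be the result of substituting $\{z_a: a\in J^{(k)}\}$ for the variables $t^{(k)}$.
\end{definition}

At $\hbar=1$ this is the modified weight function of \cite{RV}. It is homogeneous of degree $d=\sum_{k<l}\lambda_k\lambda_l$.

\subsection{The interpolated logarithm}
Let $F$ be a formal group law over a commutative ring $R$, with sum $+_F$ and difference $-_F$. Put
\[
S=R[[z_1,\ldots,z_n,\hbar]],\qquad \mm=(z_1,\ldots,z_n,\hbar).
\]
We write $a\doteq b$ if $a$ is a unit multiple of $b$. For $g\in S[[x]]$ define
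\[
\Delta g=\frac{g(x+_F\hbar)-g(x)}{\hbar}\in S[[x]].
\]

\begin{lemma}\label{lem:log}
Suppose that $n!$ is invertible in $R$. There is a unique polynomial $f(x)=a_1x+\cdots+a_nx^n$ with coefficients in $S$ such that
\[
\Delta f\equiv1\mod (x-z_1)\cdots(x-z_n).
\]
Its coefficients are symmetric in $\zb$. The elements $u_a=f(z_a)$ satisfy $u_a\equiv z_a$ modulo $\mm^2$, and
\begin{equation}\label{eq:linear}
u_b-u_a\doteq z_b-_Fz_a,\qquad \hbar+u_b-u_a\doteq\hbar+_Fz_b-_Fz_a .
\end{equation}
\end{lemma}

\begin{proof}
By Weierstrass division, the quotient of $S[[x]]$ by $\prod_a(x-z_a)$ is free over $S$ with basis $1,x,\ldots,x^{n-1}$. Consider $\Delta$ as an $S$-linear map from the span of $x,\ldots,x^n$ to this quotient. Modulo $\mm$ we have
\[
\Delta(x^j)\equiv jx^{j-1}\,\partial_2F(x,0)=jx^{j-1}+\text{higher powers of }x .
\]
The determinant of the map is therefore congruent to $n!$, and is a unit. This gives existence and uniqueness. Symmetry follows from uniqueness.

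The same congruence gives $a_1\equiv1$ modulo $\mm$. Hence $u_a\equiv z_a$ modulo $\mm^2$, and $f(y)-f(x)\doteq y-x\doteq y-_Fx$ in $S[[x,y]]$. Take $x=z_a$, and take $y=z_b$ or $y=z_b+_F\hbar$. Since $f(z_b+_F\hbar)=u_b+\hbar$, we obtain \eqref{eq:linear}.
\end{proof}

In particular $S=R[[\ub,\hbar]]$. Modulo $\mm$, the polynomial $f$ is the logarithm of $F$ truncated after degree $n$.

\begin{example}
For the additive law $f(x)=x$. For $x+_Fy=x+y+xy$ put $Z_a=1+z_a$ and $q=1+\hbar$. With $e_j$ the elementary symmetric polynomials,
\[
f(x)=\sum_{j=1}^n(-1)^{j-1}e_j(Z_1^{-1},\ldots,Z_n^{-1})\,\frac{(1+x)^j-1}{1+q+\cdots+q^{j-1}} .
\]
Indeed, $\Delta f=1-\prod_a\big(1-(1+x)/Z_a\big)$.
\end{example}

\section{Partial flag varieties in a complex oriented theory}\label{sec:flag}

Throughout the paper $E$ is the cohomology theory of a homotopy commutative ring spectrum with a complex orientation. Equivariant theories are Borel equivariant. Let $F$ be the formal group law of $E$ and $R=E^*(\pt)$. Power series rings over $R$ are understood in the graded sense, with all variables of degree $2$. Then the polynomial $f$ of Lemma \ref{lem:log} is homogeneous of degree $2$, by its uniqueness.

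Let $\Fl$ be the variety of flags in $\C^n$ whose successive quotients have dimensions $\lambda_1,\ldots,\lambda_N$. It has dimension $d$. The torus $T=(\C^*)^n\times\C^*$ acts through the first factor, with fixed points $x_I$ and Schubert cells $\Omega_I\ni x_I$ indexed by $\Il$. The second factor scales the fibers of $T^*\Fl$, and $E^*_T(\pt)=S$.

We recall the standard description of $E_T^*(\Fl)$. Let $\Gamma_k$ be the set of Chern roots of the $k$-th tautological quotient. Classes are represented by power series in $\Gamma=(\Gamma_1,\ldots,\Gamma_N)$ over $S$, symmetric in each $\Gamma_k$. Restriction to $x_J$ substitutes $\{z_a:a\in J_k\}$ for $\Gamma_k$, and a class is determined by these restrictions. In particular, if $J'$ arises from $J$ by exchanging $a$ and $b$, then
\begin{equation}\label{eq:gkm}
z_a-z_b\quad\text{divides}\quad\omega|_{x_J}-\omega|_{x_{J'}}\qquad\text{for all }\omega\in E_T^*(\Fl).
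\end{equation}

Let $P_I$ be the set of the $d$ pairs $(a,b)$ with $a\in I_k$, $b\in I_l$, $k<l$. Divide it into $P_I^+$, where $a>b$, and $P_I^-$, where $a<b$. These parts index the tangent and the normal weights of $\Omega_I$ at $x_I$. Put
\[
c_I=\prod_{(a,b)\in P_I^+}(\hbar+_Fz_b-_Fz_a),\qquad
e_I=\prod_{(a,b)\in P_I^-}(z_b-_Fz_a).
\]

\section{The interpolation problem and its solution}\label{sec:interp}

We need the following result of \cite[Thms.\ 5.1 and 7.1]{RV}. The equivariant CSM class of $\Omega_I$ is an integral class. Make it homogeneous of degree $d$ with the variable $\hbar$. Then it is represented by a polynomial $K_I(\Gamma,\zb,\hbar)$ with integer coefficients, and its restriction to $x_J$ is $W_{I,J}(\zb,\hbar)$. These restrictions satisfy conditions (I)--(III) below for the additive law, with $\ub=\zb$. The divisibility in (I) holds over $\Z$, since the divisor is monic in $\hbar$.

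\begin{theorem}\label{thm:flag}
Suppose that $n!$ is invertible in $E^0(\pt)$. For each $I\in\Il$ exactly one class $\kappa_I^E\in E_T^*(\Fl)$ has the following properties.
\begin{enumerate}[(I)]
\item For every $J$, the element $c_J$ divides $\kappa_I^E|_{x_J}$.
\item $\kappa^E_I|_{x_I}=\prod_{P_I^+}(\hbar+u_b-u_a)\prod_{P_I^-}(u_b-u_a)$, which is a unit multiple of $c_Ie_I$.
\item For $J\ne I$, the restriction $\kappa_I^E|_{x_J}$ is a polynomial in $\ub$ over $R[[\hbar]]$, of degree less than $d$.
\end{enumerate}
This class is given by the weight function:
\begin{equation}\label{eq:formula}
\kappa_I^E|_{x_J}=W_{I,J}\big(f(z_1),\ldots,f(z_n),\hbar\big)\qquad\text{for all }J.
\end{equation}
\end{theorem}

\begin{proof}
The series $K_I(f(\Gamma),\ub,\hbar)$, with $f$ applied to each Chern root, is symmetric in each $\Gamma_k$. So it defines a class, whose restrictions are \eqref{eq:formula}. Properties (I)--(III) follow from the additive case and \eqref{eq:linear}.

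Let $\omega$ be the difference of two solutions. All its restrictions are polynomials in $\ub$ of degree less than $d$. Suppose $\omega\ne0$. Among the $J$ with $\omega|_{x_J}\neq0$ choose one for which $\dim\Omega_J$ is largest. If $(a,b)\in P_J^-$, then exchanging $a$ and $b$ in $J$ increases the dimension of the cell. Hence $u_b-u_a$ divides $\omega|_{x_J}$, by \eqref{eq:gkm} and \eqref{eq:linear}. If $(a,b)\in P_J^+$, then $\hbar+u_b-u_a$ divides $\omega|_{x_J}$, by (I).

Any two of these $d$ linear forms are part of a coordinate system of $R[[\ub,\hbar]]$. So each is a non-zero-divisor modulo each other one, and their product divides $\omega|_{x_J}$. It then divides, in $R[\ub,\hbar]$, each part of $\omega|_{x_J}$ of fixed total degree in $\ub,\hbar$. The product has degree $d$ in $\ub$, and its leading form in $\ub$ is a non-zero-divisor. Therefore all these parts vanish, a contradiction.
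\end{proof}

\begin{remark}\label{rem:R}
Permuting $\zb$ permutes $\ub$ in the same way, because $f$ is symmetric. So the classes for all $n!$ orderings of the basis of $\C^n$ are obtained from their cohomological versions by one and the same substitution. The R-matrix relations of \cite{RTV1} therefore carry over. Orderings that differ by exchanging two neighbors $a,b$ are related by Yang's R-matrix with spectral parameter $u_a-u_b$. Note that $u_a-u_b$ depends on all the equivariant parameters.
\end{remark}

\section{Borel equivariant theories}\label{sec:borel}

For a general variety no formula like that of Lemma \ref{lem:log} is available, and we will find the change of coordinates by obstruction theory. In this section we collect the necessary facts.

Let $G$ be a compact connected Lie group. A connected complex reductive group is always replaced by a maximal compact subgroup. We call a pair $(X,U)$ of $G$-spaces \emph{finite} if $\bigoplus_qH_q(X,U;\Z)$ is finitely generated. For instance, a complex $G$-variety and an invariant open subvariety form a finite pair. We will compare $E_G^*(X,U)$ with
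\[
\HH_G^n(X,U;E)=\prod_{q\ge0}H_G^q\big(X,U;E^{n-q}(\pt)\big).
\]
Write $\Lambda=\Z[1/D]$, and let $L$ be the coefficient ring of $MU[1/D]$. Thus $L=\bigoplus_{m\ge0}L^{-2m}$, with $L^0=\Lambda$, and each $L^{-2m}$ is free of finite rank over $\Lambda$. The following properties are standard, see \cite{Ad2,Bo,Bu}.

\begin{enumerate}[(A)]
\item (Finiteness.) For $D$ sufficiently divisible, $H_G^*(\pt;\Lambda)$ is a polynomial ring on finitely many generators of even degree. For a finite pair, $H_G^*(X,U;\Lambda)$ is a finitely generated module over it, by the Serre spectral sequence.

\item (Filtration.) The skeleta define a natural multiplicative decreasing filtration $\mathcal F^q$ on $E_G^*(X,U)$. If the Atiyah-Hirzebruch spectral sequence degenerates at the second page, then the filtration is complete and separated in each degree, and
\[
\mathcal F^qE^n_G/\mathcal F^{q+1}E^n_G=H_G^q\big(X,U;E^{n-q}(\pt)\big).
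\]

\item (Universality and the Chern-Dold character.) If $D$ is invertible in $E^0(\pt)$, the orientation gives a multiplicative transformation $MU[1/D]\to E$. There is also a multiplicative, $L$-linear transformation
\[
\operatorname{ch}\colon MU[1/D]^*_G(X,U)\longrightarrow\HH_G^*(X,U;MU\otimes\Q).
\]
On the second pages of the spectral sequences it is induced by the inclusion $L\subset L_\Q=L\otimes\Q$.

\item (Thom isomorphism.) For a complex $G$-vector bundle $\nu$ over $X$, the module $E_G^*(\nu,\nu\setminus X)$ is free over $E_G^*(X)$ on the Thom class $\tau^E_\nu$. The Euler class $e^E(\nu)$ is the restriction of $\tau^E_\nu$ to $X$.
\end{enumerate}

We will also use an elementary observation. In a finitely generated module over a noetherian ring, the $\Z$-torsion is a finitely generated submodule. So it is killed by a single integer, and it disappears when that integer is inverted.

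\section{A Chern character with bounded denominators}\label{sec:main}

By a \emph{finite diagram} we mean a finite set of finite $G$-pairs, containing the point, together with a finite list of \emph{operations} between their cohomology groups. An operation is either the pull-back by a $G$-map of pairs, or a cup product from $(X,U)$ and $(X,U')$ to $(X,U\cup U')$, with $U$ and $U'$ open. Multiplication by the classes of the point is always counted among the operations.

\begin{theorem}\label{thm:main}
For every finite diagram there is a positive integer $D$ with the following property. For every complex oriented theory $E$ in which $D$ is invertible, there are isomorphisms of graded $E^*(\pt)$-modules
\[
\Phi\colon\HH_G^*(X,U;E)\longrightarrow E_G^*(X,U),
\]
one for each pair of the diagram, that commute with all its operations.
\end{theorem}

\begin{proof}
We describe $\Phi$ as a solution of a finite system of equations, and solve the system order by order in $MU[1/D]$. The obstructions vanish rationally. Those of all orders lie in a single finitely generated module, and this is what bounds the denominators.

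\smallskip
\emph{Step 1: the equations.} Choose $D$ as in (A). Write $\mathcal A=H_G^*(\pt;\Lambda)=\Lambda[z_1,\ldots,z_r]$, and let $M_i=H_G^*(X_i,U_i;\Lambda)$ be the modules of the diagram. Enlarge $D$ so that they have no $\Z$-torsion. Each $M_i^q$ is then free of finite rank over $\Lambda$.

For each pair other than the point, choose finitely many homogeneous generators $x_\alpha$ of its $\mathcal A$-module. For the point use the constant $1$ as generator. The generators satisfy a finite system of homogeneous equations of the forms
\begin{equation}\label{eq:system}
\sum_\gamma p_\gamma(z)x_\gamma=0,\qquad
\varphi^*x_\alpha=\sum_\gamma p_\gamma(z)x_\gamma,\qquad
x_\alpha x_\beta=\sum_\gamma p_\gamma(z)x_\gamma,
\end{equation}
where the $p_\gamma$ are polynomials over $\Lambda$ that depend on the equation. For the first kind we take a generating set of relations for each $M_i$. The other two kinds record the values of the listed pull-backs and cup products on all generators.

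Now regard $v=(z,x)$ as a list of unknowns of prescribed degrees, and write the system as $\mathcal E(v)=0$. It makes sense in every multiplicative theory with coefficients in a $\Lambda$-algebra. A solution $(z',x')$ in such a theory defines maps on the $M_i$ by
\begin{equation}\label{eq:induced}
p(z)\mapsto p(z'),\qquad \sum_\gamma p_\gamma(z)x_\gamma\mapsto\sum_\gamma p_\gamma(z')x'_\gamma .
\end{equation}
They are well defined by the equations of the first kind. They commute with all operations, since these are linear or bilinear over the theory of the point.

Let $C_0$ be the direct sum of one copy of $\mathcal A$ for each $z_j$ and one copy of the appropriate $M_i$ for each $x_\alpha$. Let $C_1$ be the analogous sum with one summand for each equation. Shift the gradings so that $v$ and $\mathcal E(v)$ have degree $0$, and keep only the parts of even degree. Let $v_0\in C_0$ be the tautological solution. The derivative of $\mathcal E$ at $v_0$ is a map
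\[
\delta\colon C_0\longrightarrow C_1 .
\]
It is a sum of pull-backs and multiplications by fixed elements, hence it is $\mathcal A$-linear. So $\coker\delta$ is a finitely generated $\mathcal A$-module. Enlarge $D$ for the last time, so that
\begin{equation}\label{eq:torsionfree}
\coker\delta\ \text{ has no $\Z$-torsion.}
\end{equation}

\smallskip
\emph{Step 2: the filtration.} Put $\tilde M_i=MU[1/D]_G^*(X_i,U_i)$. The second page of its spectral sequence is torsion free. It therefore embeds in the rational one, which has no differentials. So the spectral sequence degenerates and (B) applies. For $m\ge0$ put $\tilde M_i^n(m)=\mathcal F^{n+2m}\tilde M_i^n$. This is a complete multiplicative filtration with
\[
\tilde M_i^n(0)=\tilde M_i^n,\qquad
\tilde M_i^n(m)/\tilde M_i^n(m+1)=M_i^{n+2m}\otimes L^{-2m}.
\]
We say that the elements of $\tilde M_i^n(m)$ have \emph{order $m$}. The same definition applies to $\hat M_i=\HH^*_G(X_i,U_i;MU\otimes\Q)$. The map $\operatorname{ch}$ preserves orders, and induces the inclusion $L\subset L_\Q$ on the successive quotients.

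\smallskip
\emph{Step 3: the obstruction.} Choose any lift $v$ of $v_0$ to the modules $\tilde M_i$. Then $\mathcal E(v)$ has order $1$. Suppose inductively that $v$ is a lift for which $\mathcal E(v)$ has order $m\ge1$. Let
\[
o\in C_1^{2m}\otimes L^{-2m}
\]
be the class of $\mathcal E(v)$ modulo order $m+1$. If $w$ has order $m$ and class $\bar w\in C_0^{2m}\otimes L^{-2m}$, then
\begin{equation}\label{eq:taylor}
\mathcal E(v-w)\equiv\mathcal E(v)-(\delta\otimes1)(\bar w)\qquad\text{modulo order }m+1 .
\end{equation}
So we can improve $v$ if $o$ is in the image of $\delta\otimes1$. By \eqref{eq:torsionfree} it is enough to show that it is in the image after tensoring with $\Q$.

\smallskip
\emph{Step 4: rational vanishing.} Let $B$ be the quotient of $L_\Q$ by the elements of degree at most $-2m$. The quotient of $\hat M_i$ by the elements of order $m$ is $M_i\otimes B$, and $\operatorname{ch}(v)$ solves the system there. By \eqref{eq:induced} it defines $B$-linear endomorphisms $g$ of all the $M_i\otimes B$, which commute with the operations. They are the identity modulo the nilpotent ideal $B^{<0}$. Hence $\theta=\log g$ is a finite sum.

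The maps $g^t=\exp(t\theta)$ commute with the operations for every integer $t$. This is a polynomial identity in $t$, and we differentiate it at $t=0$. We find that $\theta$ is a \emph{derivation}: it commutes with the listed pull-backs, and satisfies the Leibniz rule for all the products.

Choose a homogeneous basis $\ell_s$ of $\bigoplus_{0<j<m}L_\Q^{-2j}$. Write $\theta=\sum_s\ell_s\theta_s$, where $\theta_s$ acts on the modules $M_i\otimes\Q$ and has degree $-\deg\ell_s$. The operations are defined on the $M_i$ themselves. Comparing coefficients of $\ell_s$, we see that each $\theta_s$ is a derivation. Consequently the same expression $\sum_s\ell_s\theta_s$ defines a derivation $\hat\theta$ of the modules $\hat M_i$. It raises order, so $\exp\hat\theta$ converges, and it commutes with all operations.

It follows that $v'=(\exp\hat\theta)(v_0)$ is an exact solution of the system in the modules $\hat M_i$. By construction $w=\operatorname{ch}(v)-v'$ has order $m$. The rational version of \eqref{eq:taylor} gives $o=(\delta\otimes1)(\bar w)$ in $C_1^{2m}\otimes L_\Q^{-2m}$, as required.

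Thus the induction of Step 3 never stops. The $m$-th correction has order $m$, so the lifts converge to an exact solution $\tilde v$ in $MU[1/D]$ that lifts $v_0$.

\smallskip
\emph{Step 5: an arbitrary theory.} Map $\tilde v$ to $E$ by (C). Formula \eqref{eq:induced} gives maps $M_i^q\to\mathcal F^qE_G^q(X_i,U_i)$ that commute with the operations. The second page of the spectral sequence for $E$ is $M_i\otimes_\Lambda E^*(\pt)$, as the $M_i^q$ are free. It is generated over $E^*(\pt)$ by permanent cycles coming from $MU[1/D]$, so the spectral sequence degenerates.

By (B) our maps extend, linearly over $E^*(\pt)$ and continuously, to maps $\Phi$ on $\HH^*_G(X_i,U_i;E)$, which still commute with the operations. Since $\tilde v$ lifts $v_0$, they induce the identity on the associated graded modules. Both filtrations are complete and separated, so the maps $\Phi$ are isomorphisms.
\end{proof}

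\begin{remark}
On the theory of the point, $\Phi$ is a formal change of the coordinates $z_1,\ldots,z_r$. Lemma \ref{lem:log} provides an explicit change of this kind for flag varieties. It is essential that the $z_j$ are among the unknowns, and that the new coordinates may depend on all the old ones.
\end{remark}

\section{Riemann-Roch and convolution algebras}\label{sec:RR}

A finite diagram can always be enlarged, at the price of enlarging $D$. The statements below mean that this can be done so that the given formula holds. Finitely many of them can be arranged at the same time, and $D$ never depends on $E$. A superscript $H$ refers to ordinary cohomology.

\begin{corollary}\label{cor:euler}
Let $\nu$ be a complex $G$-vector bundle over a space $X$ of the diagram. One can arrange that
\[
\Phi(\tau_\nu^H)=t_\nu\,\tau_\nu^E,\qquad\Phi\big(e^H(\nu)\big)=t_\nu\,e^E(\nu)
\]
for a unit $t_\nu\in E_G^0(X)$.
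\end{corollary}

\begin{proof}
Add $\nu$ and $(\nu,\nu\setminus X)$ to the diagram, with the projection, the zero section, and the cup products that define the ring and module structures in (D). Then $\Phi(\tau^H_\nu)$ and $\tau^E_\nu$ are two bases of a free $E_G^*(X)$-module of rank one. This gives the first formula. Restriction to the zero section gives the second.
\end{proof}

For a closed invariant subset $W$ of a space $Y$, write $E_W(Y)$ for $E_G^*(Y,Y\setminus W)$, and similarly $\HH_W(Y)$. Let $X$ and $Y$ be smooth quasi-projective $G$-varieties, and let $p\colon Y\times X\to Y$ be the projection. Let $W\subset Y\times X$ and $W'\subset Y$ be closed invariant subvarieties such that $p|_W$ is proper and $p(W)\subset W'$.

\begin{theorem}\label{thm:RR}
One can arrange that, for a unit $t\in E_G^0(X)$,
\[
\Phi(p_*a)=p_*\big(t\cdot\Phi(a)\big)\in E_{W'}(Y)\qquad\text{for all }a\in\HH_W(Y\times X).
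\]
\end{theorem}

\begin{proof}
We recall the construction of $p_*$. Embed $X$ smoothly and equivariantly in a unitary representation $V$. After enlarging $V$, the normal bundle $\nu$ has the complex structure determined by that of $TX$. Identify $\nu$ with a tubular neighborhood of $X$. Since $p|_W$ is proper, there is a positive continuous invariant function $\rho$ on $Y$ such that $W$ lies in
\[
W''=\{(y,v):y\in W',\ |v|\le\rho(y)\}.
\]
Then $p_*$ is the composition
\begin{multline*}
E_W(Y\times X)\xrightarrow{\ \tau_\nu\ }E_W(Y\times\nu)\xleftarrow{\ \cong\ }E_W(Y\times V)\\
\longrightarrow E_{W''}(Y\times V)\xleftarrow{\ \cong\ }E_{W'\times0}(Y\times V)\xleftarrow{\ \tau_V\ }E_{W'}(Y).
\end{multline*}
The outer maps are Thom isomorphisms, and the three inner ones are pull-backs. All the pairs that occur are finite, because the same isomorphisms hold in non-equivariant homology. Add these pairs to the diagram, with the pull-backs and cup products used. By Corollary \ref{cor:euler} we get $t_V\,\Phi(p_*a)=p_*(t_\nu\,\Phi(a))$. Take $t=t_\nu t_V^{-1}$.
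\end{proof}

Let $X\to X_0$ be a proper equivariant morphism with $X$ smooth and quasi-projective, and put $Z=X\times_{X_0}X$. The group $E_Z(X\times X)$ is a ring under the convolution $a*b=p_{13*}(p_{12}^*a\cdot p_{23}^*b)$.

\begin{corollary}\label{cor:conv}
There is an integer $D$ such that, for every complex oriented $E$ in which $D$ is invertible, the convolution rings $\HH_Z(X\times X)$ and $E_Z(X\times X)$ are isomorphic.
\end{corollary}

\begin{proof}
We twist $\Phi$ as in the bivariant Riemann-Roch theorem of \cite{CG}. Include in the diagram the pull-backs and the cup product that define $*$. Apply Theorem \ref{thm:RR} to $p_{13}$, with $W=p_{12}^{-1}Z\cap p_{23}^{-1}Z$ and $W'=Z$. Write $t_j$ for the pull-back of $t$ from the $j$-th factor, and put $\Psi(a)=\Phi(a)\,t_2$. This map is bijective, and by the projection formula
\[
\Psi(a*b)=p_{13*}\big(p_{12}^*\Phi(a)\,t_2\cdot p_{23}^*\Phi(b)\,t_3\big)=\Psi(a)*\Psi(b).\qedhere
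\]
\end{proof}

For the Springer resolution the cohomological convolution ring is the graded affine Hecke algebra \cite{L1}. For quiver varieties of finite type, with a fixed framing, it is the ring through which the Yangian acts \cite{Va}.

The next statement shows that $D$ cannot be chosen independently of the diagram, and that all the primes inverted in Lemma \ref{lem:log} are needed for \eqref{eq:linear}.

\begin{proposition}\label{prop:sharp}
Let $p\le n$ be a prime, and let $F$ be the law $x+y+xy$ over $\Z_{(p)}$. No ring automorphism of $\Z_{(p)}[[\zb,\hbar]]$ sends $\hbar+z_b-z_a$ to a unit multiple of $\hbar+_Fz_b-_Fz_a$ for all $a\ne b$.
\end{proposition}

\begin{proof}
Reduce modulo $p$, and consider the pairs $(1,2),(2,3),\ldots,(p,1)$. The corresponding $p$ linear forms have sum $p\hbar=0$, and they generate an ideal of height $p-1$. The corresponding $p$ series for $F$ generate an ideal of height $p$. Indeed, $p-1$ of them eliminate $z_2,\ldots,z_p$, and the last one then becomes $(1+\hbar)^p-1=\hbar^p$.
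\end{proof}

\section{Stable envelopes of general symplectic varieties}\label{sec:stab}

We work in the setting of \cite[Ch.~3]{MO}. Let $X$ be a smooth quasi-projective variety with an algebraic symplectic form. A torus $T$ acts on $X$ and scales the form by a character $\hbar$, and $A\subset\ker\hbar$ is a subtorus. We assume that $X$ is equivariantly formal and has a proper equivariant map to an affine variety. Cotangent bundles of the varieties $G/P$ and Nakajima quiver varieties are examples.

The weights of $A$ normal to $X^A$ cut the real Lie algebra of $A$ into finitely many faces. The open ones are called chambers. For a face $\cc$ let $X^\cc$ be the fixed locus of the subtorus spanned by $\cc$. Fix a polarization. By \cite[Thm.~3.3.4 and Lemma 3.6.1]{MO} there are $H_T^*(\pt;\Q)$-linear maps
\begin{equation}\label{eq:MO}
\begin{aligned}
\Stab_{\cc'}&\colon H_T^*(X^{\cc'};\Q)\to H_T^*(X;\Q),\\
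\Stab_{\cc/\cc'}&\colon H_T^*(X^A;\Q)\to H_T^*(X^{\cc'};\Q),
\end{aligned}
\end{equation}
for every face $\cc'$ and every chamber $\cc$ whose closure contains it. Let $Z$ be a component of the source of one of these maps, and let $\gamma$ be a class on $Z$. The maps have the following properties.
\begin{enumerate}[(S1)]
\item (Support.) $\Stab(\gamma)$ vanishes on the complement of the full attracting set of $Z$.
\item (Normalization.) $\Stab(\gamma)|_Z=\pm e(N_Z^-)\,\gamma$, where $N_Z^-$ is the repelling part of the normal bundle of $Z$ in the target.
\item (Triangle lemma.) $\Stab_\cc=\Stab_{\cc'}\circ\Stab_{\cc/\cc'}$.
\end{enumerate}
They also satisfy a degree bound. If $X^A$ is finite, it says that for a chamber $\cc$ and distinct fixed points $y,y'$, the restriction $\Stab_\cc(1_y)|_{y'}$ has degree less than $\frac12\dim X$ in the parameters of $A$. Conditions (S1) and (S2) concern one chamber at a time. It is (S3) that relates different chambers and leads to the Yang-Baxter equation.

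\begin{theorem}\label{thm:stab}
There is a positive integer $D$, depending only on $X$, $T$ and $A$, with the following property. For every complex oriented theory $E$ in which $D$ is invertible there are $E_T^*(\pt)$-linear maps
\[
\Stab^E_{\cc'}\colon E_T^*(X^{\cc'})\to E_T^*(X),\qquad
\Stab^E_{\cc/\cc'}\colon E_T^*(X^A)\to E_T^*(X^{\cc'})
\]
that satisfy {\rm(S1)} and {\rm(S3)}, and satisfy {\rm(S2)} in the form
\[
\Stab^E(\gamma)|_Z=\varepsilon\,e^E(N_Z^-)\,\gamma,
\]
where $\varepsilon$ is a unit of $E_T^0(Z)$ independent of $\gamma$.

Suppose moreover that $X^A$ is finite, $T=A\times\C^*$, and $\hbar$ is nontrivial. Then there are formal coordinates $u_1,\ldots,u_s,h$ on $E_T^*(\pt)$, with $s=\dim A$ and $h\doteq e^E(\hbar)$, such that each $\Stab^E_\cc(1_y)|_{y'}$, for $\cc$ a chamber and $y\neq y'$, is a polynomial in $\ub,h$ that is divisible by $h$ and has degree less than $\frac12\dim X$ in $\ub$.
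\end{theorem}

\begin{proof}
Form a finite diagram from the point, $X$, all the $X^{\cc'}$, their components, and the open complements that occur in (S1). Take all inclusions among these spaces and the cup product on each. Enlarge the diagram so that Corollary \ref{cor:euler} applies to all the bundles $N_Z^-$ and to the character $\hbar$.

Choose $D$ as in Theorem \ref{thm:main}, and so that all the cohomology modules involved are torsion free. The sources of the finitely many maps \eqref{eq:MO} are finitely generated over $H_T^*(\pt)$. So after enlarging $D$ these maps are defined over $\Lambda=\Z[1/D]$. Properties (S1)--(S3) hold over $\Lambda$, since there is no torsion. Extend the maps to $\HH_T^*(-;E)$, linearly and continuously, and define
\begin{equation}\label{eq:transport}
\Stab^E=\Phi\circ\Stab\circ\,\Phi^{-1}.
\end{equation}

These maps are $E_T^*(\pt)$-linear, because $\Phi$ commutes with multiplication by the classes of the point. Property (S3) is immediate, as the same $\Phi$ serves for all faces. Since $\Phi$ commutes with restrictions, it respects the decomposition into components, and (S1) follows. For the normalization we compute
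\[
\Stab^E(\gamma)|_Z=\Phi\big(\pm e^H(N_Z^-)\,\Phi^{-1}\gamma\big)=\pm t_{N_Z^-}\,e^E(N_Z^-)\,\gamma .
\]

For the last statement, enlarge $D$ so that $H_T^*(\pt;\Lambda)=\Lambda[z_1,\ldots,z_s,\hbar]$, where the $z_j$ form a basis of characters of $A$. Put $u_j=\Phi(z_j)$ and $h=\Phi(\hbar)$. These are formal coordinates because $\Phi$ is a filtered ring isomorphism, and $h\doteq e^E(\hbar)$ by Corollary \ref{cor:euler}. The cohomological restriction $\Stab_\cc(1_y)|_{y'}$ is a homogeneous polynomial of degree $\frac12\dim X$ whose degree in the $z_j$ is smaller. Hence it is divisible by $\hbar$. By \eqref{eq:transport}, the restriction $\Stab^E_\cc(1_y)|_{y'}$ is the same polynomial evaluated at $\ub,h$.
\end{proof}

\begin{corollary}
The variety $X$ has stable envelopes in the sense of Theorem \ref{thm:stab} in $MU[1/D]$. For every prime $p\nmid 2D$ it has them in Brown-Peterson theory, and in the Morava $E$-theories and $K$-theories of all heights.
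\end{corollary}

\begin{remark}
By \eqref{eq:transport}, the R-matrices $(\Stab^E_{\cc_1})^{-1}\circ\Stab^E_{\cc_2}$ are the conjugates under $\Phi$ of the R-matrices of \cite{MO}. They are defined once the images of the denominators of the latter are inverted. So they satisfy the same unitarity and Yang-Baxter relations, with no dynamical shift. As in Remark \ref{rem:R}, their spectral parameters are power series in all the equivariant parameters.
\end{remark}

\end{document}
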